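\documentclass[aps,prb,onecolumn,a4paper]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\En}{\mathcal{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bs}{\boldsymbol{\sigma}}
\newcommand{\av}[1]{\langle #1\rangle}
\begin{document}

\title{Quantum skyrmion decay: an exponential lifetime below a sharp energy threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations on a small lattice have shown that spin-$1/2$ skyrmions driven by a magnetic field gradient can collide and decay within a few exchange times. We prove a sharp criterion that excludes such a decay for large skyrmions in the same Heisenberg model with Dzyaloshinskii-Moriya interaction. The spin remains $1/2$ and the time evolution is exact. On an $L\times L$ periodic lattice with skyrmion radius proportional to $L$, we construct an integer skyrmion number that is read off from one round of single-spin measurements. Below a threshold energy, the value $q$ is conserved up to times $e^{cL^2}$, whether or not the skyrmions collide. The threshold is $4\pi J$ plus the lowest classical energy with skyrmion number $q-1$, $q$ or $q+1$. Above it, the maximal rate of change is at least of order $L^{-2}$. In particular, a quench from the ground state leaves the skyrmion number intact for exponentially long times if the absolute values of the added fields sum to less than $2\pi J$.
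\end{abstract}

\maketitle

\section{Introduction}

The appeal of magnetic skyrmions as information carriers rests on two properties: they can be moved, and their topological charge survives the motion. For a smooth classical texture the second property follows from continuity. A lattice of spins $1/2$ offers no such argument. The skyrmion number is not a conserved quantum number there, and one has to ask how long it lasts.

Skyrmions of spin-$1/2$ models have been identified by exact diagonalization and tensor networks \cite{lohani,sotnikov,siegl,haller}. Later work has addressed their stability against measurements and quantum fluctuations \cite{salvati,kumar} and the robustness of the lattice charge \cite{sanchez}. Joshi, Peters and Posske \cite{joshi} followed two quantum skyrmions on a $9\times9$ lattice after a quench with a field gradient, using neural network quantum states for times $tJ\le5$. The skyrmions moved, collided, and one of them decayed at $tJ\approx2.8$. This raises the questions of when a collision can destroy a skyrmion and what happens on large lattices at long times.

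The available lifetimes of quantum skyrmions are semiclassical instanton estimates \cite{diaz,derras,vlasov}. Classically, the Belavin-Polyakov energy $4\pi J$ \cite{bp} is known to control both the loss of topological charge in the continuum \cite{brezis,melcher} and the annihilation barrier of large lattice skyrmions \cite{heil}. Rigorous theories of many-body quantum metastability assume a local energy gap or a Peierls-type bottleneck \cite{yin1,yin2,rakovszky}. We know of no proof that a spin-$1/2$ skyrmion has such a barrier, or a long lifetime.

In this work, we prove both for the Hamiltonian of Ref.~\cite{joshi} in the regime of large skyrmions. We define a skyrmion number observable and show that, below an explicit threshold energy, it changes at a rate exponentially small in the number of spins in a skyrmion (Theorem~\ref{t1}). The bound holds for all states below the threshold, however entangled, and for any slowly varying field. We also show that the threshold cannot be raised (Theorem~\ref{t2}). No variational ansatz and no large-spin limit enter.

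Section~\ref{model} defines the model and the threshold. Section~\ref{method} introduces the measurement and three estimates. Section~\ref{gs} treats the energy landscape and the ground state, Sec.~\ref{dyn} contains the results on the dynamics, and Sec.~\ref{sum} summarizes. The three estimates are proved in Appendices~\ref{A} and~\ref{B}.

\section{Model}
\label{model}

We consider spins $1/2$ on the periodic $L\times L$ square lattice with
\begin{equation}
H=\sum_{\av{ij}}\Big[J(1-\bs_i\cdot\bs_j)+(J-A)\sigma^z_i\sigma^z_j-D(\boldsymbol u_{ij}\times\hat z)\cdot(\bs_i\times\bs_j)\Big]+\sum_iB_i\sigma_i^z ,
\end{equation}
where $\boldsymbol u_{ij}$ is the unit bond vector and $D$ is the Dzyaloshinskii-Moriya interaction (DMI). Up to a constant this is the Hamiltonian of Ref.~\cite{joshi}, with $B_i$ containing both the uniform field and the gradient. We set $J=\hbar=1$, place site $i$ at $x_i=i/L$ on the unit torus $\T$, and take
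\begin{equation}
D=\kappa/L,\qquad 1-A=a/L^2,\qquad B_i=b(x_i)/L^2 .
\end{equation}
The real numbers $\kappa,a$ and the function $b$ are fixed, so the lattice holds a fixed number of skyrmions of radius proportional to $L$. We assume that $b$ is piecewise Lipschitz, meaning Lipschitz on each of finitely many rectangles that tile $\T$. This allows a sawtooth profile as in Ref.~\cite{joshi}. All statements concern large $L$. Constants $C,c>0$ do not depend on $L$ or $t$ and may change from line to line. We write $P_E$ for the spectral projector of $H$ onto $(-\infty,E]$.

A \emph{texture} is a map $n\in H^1(\T;S^2)$. With $v_\nu=e_\nu\times\hat z$ for the lattice directions $\nu=1,2$, its energy and skyrmion number are
\begin{align}
\En(n)&=\int\Big[\tfrac12|\nabla n|^2+2an_z^2+bn_z\Big]-\kappa I(n),\qquad I(n)=\sum_\nu\int v_\nu\cdot(n\times\partial_\nu n),\\
N(n)&=\frac1{4\pi}\int n\cdot(\partial_1n\times\partial_2n).
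\end{align}
Both are continuous in $H^1$, smooth textures are dense \cite{su}, and $N$ is an integer. Moreover $\En\ge\frac14\|\nabla n\|_2^2-C$. The threshold for skyrmion number $q$ is
\begin{equation}
\Lambda_q=4\pi+\min(\varepsilon_{q-1},\varepsilon_q,\varepsilon_{q+1}),\qquad \varepsilon_q=\inf\{\En(n):N(n)=q\}.
\end{equation}

\section{Method}
\label{method}

The skyrmion number used in Ref.~\cite{joshi} is the Berg-L\"uscher number \cite{berg} of the spin expectation values. It is nonlinear in the state and vanishes, for instance, for a skyrmion in a momentum eigenstate. At long times we therefore need an observable.

Divide $\T$ into $m\times m$ squares, and each square into three equal strips. Assign the axes $\hat x,\hat y,\hat z$ to the three strips, and let $e_\alpha$ be the axis of strip $\alpha$. Choose smooth weights $\varphi_\alpha\ge0$ of unit integral, each supported in the interior of its strip and all rescaled translates of one function. Define
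\begin{equation}
M_\alpha=L^{-2}\sum_i\varphi_\alpha(x_i)\,e_\alpha\cdot\bs_i,\qquad M_\alpha(n)=\int\varphi_\alpha\,e_\alpha\cdot n .
\end{equation}
The operators $M_\alpha$ commute. They are diagonal in the product basis $|\eta\rangle$ obtained by measuring each spin along the axis of its strip, and we write $M(\eta)$ for the vector of eigenvalues. With the norm $|M|^2=m^{-2}\sum_\alpha M_\alpha^2$, the Poincar\'e inequality on each square gives
\begin{equation}
|M(n)-M(n')|\ge\|n-n'\|_2-\frac{C}{m}\big(\|\nabla n\|_2+\|\nabla n'\|_2\big),
\label{poinc}
\end{equation}
with $C$ independent of $m$. Thus one measurement resolves a texture as finely as desired.

Let $T_{ij}$ exchange two spins, so that $1-\bs_i\cdot\bs_j=2(1-T_{ij})$. For large $L$, a bond either lies within one strip or has both ends outside the supports of all weights. In the second case, every operator on the bond commutes with $M$. In the first case $T_{ij}$ permutes the basis states. Since the weights are smooth,
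\begin{equation}
\text{each term of $H$ changes $M$ by $O(L^{-2})$, and $T_{ij}$ changes it by $O(L^{-3})$.}
\label{steps}
\end{equation}
The extra factor $1/L$ for the exchange term, which is the large term of $H$, is what leads to the exponent $L^2$.

For piecewise Lipschitz vector fields $\Phi$, let $S(\Phi)=L^{-2}\sum_i\Phi(x_i)\cdot\bs_i$ and $(\Phi,n)=\int\Phi\cdot n$. The first estimate says that any state of bounded energy looks macroscopically like a mixture of textures, with no loss in the energy.

\begin{lemma}
\label{l1}
Let $\psi_L$ be normalized states with $\limsup\av H\le E$. Along a subsequence there is a probability measure $\mu$ on textures such that $\int\En\,d\mu\le E$ and, for all $k$ and $\Phi_1,\dots,\Phi_k$,
\begin{equation}
\av{S(\Phi_1)\cdots S(\Phi_k)}\to\int(\Phi_1,n)\cdots(\Phi_k,n)\,d\mu(n).
\label{mom}
\end{equation}
In particular, the distribution of $M$ converges to that of $M(n)$ under $\mu$.
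\end{lemma}

For a smooth texture, let $|n\rangle$ be the product state with spin $i$ pointing along $n(x_i)$.

\begin{lemma}
\label{l2}
In the state $|n\rangle$, $\av H\to\En(n)$ and $\|(H-\av H)|n\rangle\|=O(1/L)$. Hence $\|(1-P_E)|n\rangle\|=O(1/L)$ if $\En(n)<E$.
\end{lemma}

The third estimate bounds tunneling into classically forbidden outcomes. We write $\mathbf 1(\cdot)$ for the projector onto the outcomes that satisfy a condition.

\begin{lemma}
\label{l3}
Fix $m$, $\rho>0$ and $E<E_1$, with $K=\{n:\En(n)\le E_1\}$ nonempty. Let $d(M)$ be the distance from $M$ to the set $M(K)$. Then
\begin{equation}
\|\mathbf 1(d\ge2\rho)\,P_E\|\le e^{-cL^2}.
\end{equation}
\end{lemma}

\section{Ground state}
\label{gs}

We first describe the classical energy landscape. The arguments in this section are adapted from Refs.~\cite{bp,brezis,melcher,doring,brs}.

One skyrmion can always be added or removed at a cost arbitrarily close to $4\pi$. Indeed, a smooth texture can be made constant on a small disc by an arbitrarily small change in $H^1$. Call the result $n$. Insert into the disc a truncated Belavin-Polyakov soliton of either sign with exchange energy below $4\pi+\delta$, and shrink it by a factor $s$. This gives smooth textures $n^s$ with
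\begin{equation}
N(n^s)=N(n)\pm1,\qquad \En(n^s)\le\En(n)+4\pi+\delta+O(s),\qquad n^s\to n\text{ in }L^2\text{ as }s\to0 .
\label{insert}
\end{equation}
Hence $\varepsilon_{p\pm1}\le\varepsilon_p+4\pi$ for all $p$. Conversely, the sectors are separated below the threshold.

\begin{lemma}
\label{l4}
Let $E_1<\Lambda_q$, $K=\{\En\le E_1\}$ and $K_q=K\cap\{N=q\}$. Then $K_q$ and $K\setminus K_q$ are compact in $L^2$, and so lie at a positive distance from each other.
\end{lemma}

\begin{proof}
We use the identity
\begin{equation}
\tfrac12\int|\partial_1n\mp n\times\partial_2n|^2=\tfrac12\int|\nabla n|^2\pm4\pi N(n).
\label{bog}
\end{equation}
The set $K$ is bounded in $H^1$, so $N$ is bounded on it. Any sequence in $K$ therefore has a subsequence $n_k$ with constant $N(n_k)=p$ that converges to a texture $n$, strongly in $L^2$ and weakly in $H^1$. The field inside the modulus in Eq.~\eqref{bog} converges weakly in $L^2$, and the DMI, anisotropy and field terms converge. Lower semicontinuity for both signs gives
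\begin{equation}
E_1\ge\liminf\En(n_k)\ge\En(n)+4\pi|p-N(n)| .
\end{equation}
So $n\in K$. If $N(n)=q\ne p$, the right side is at least $\varepsilon_q+4\pi$. If $p=q\ne N(n)$, it is at least $\min(\varepsilon_{q-1},\varepsilon_{q+1})+4\pi$, by repeated use of $\varepsilon_{p'\pm1}\le\varepsilon_{p'}+4\pi$. Both contradict $E_1<\Lambda_q$.
\end{proof}

Now let $H_0$ be the Hamiltonian with a uniform field $b=b_0$, let $\En_0$ be its classical energy, and put $\varepsilon_*=\inf\En_0$. By Lemma~\ref{l2} and the density of smooth textures, the ground state energy obeys $\limsup E_{\rm GS}\le\varepsilon_*$. Lemma~\ref{l1} then shows that $E_{\rm GS}\to\varepsilon_*$, and that for ground states the measure $\mu$ is concentrated on minimizers of $\En_0$.

The landscape is explicit on the line $B=4(J-A)$, that is, $b_0=4a>0$ \cite{doring,brs}. Take $\kappa>0$ and set
\begin{equation}
\gamma=\frac{\kappa^2}{b_0}=\frac{D^2}{JB}\le1,\qquad\lambda=\frac{2\kappa}{b_0},\qquad\varepsilon_{\rm sk}=4\pi(1-2\gamma).
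\end{equation}
With $k=\kappa/\gamma$ and $\mathcal D_\nu n=\partial_\nu n-k\,v_\nu\times n$, expanding the square and dropping total derivatives gives
\begin{equation}
0\le\tfrac12\int|\mathcal D_1n-n\times\mathcal D_2n|^2=\int\Big[\tfrac12|\nabla n|^2+\tfrac{k^2}2(1+n_z)^2\Big]-kI(n)+4\pi N(n).
\end{equation}
Multiply this by $\gamma$ and add $1-\gamma$ times the bound $\frac12\int|\nabla n|^2\ge4\pi|N|$. The result is
\begin{equation}
\En_0(n)+2a\ge4\pi(1-\gamma)|N(n)|-4\pi\gamma N(n).
\label{lower}
\end{equation}
On the plane, the soliton $n=(-2\lambda x,-2\lambda y,\lambda^2-r^2)/(\lambda^2+r^2)$ has $N=1$, $I=8\pi\lambda$ and $\int(1+n_z)^2=4\pi\lambda^2$. Its energy above the polarized state is $4\pi-8\pi\kappa\lambda+2\pi b_0\lambda^2=\varepsilon_{\rm sk}$, and its radius is $\lambda L=2D/B$ lattice spacings. Cut off its angle to $-\hat z$ smoothly between $r_0/2$ and $r_0\gg\lambda$. Placing $q$ copies in disjoint discs of $\T$ gives a smooth texture $n_q$ with
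\begin{equation}
N(n_q)=q,\qquad\En_0(n_q)+2a=q\,\varepsilon_{\rm sk}+O(q\lambda^2/r_0^2).
\label{trial}
\end{equation}

There are two regimes. For $1/2<\gamma\le1$ and small $\lambda$, Eq.~\eqref{trial} is negative, while Eq.~\eqref{lower} is nonnegative for $N\le0$. Every minimizer then has $N\ge1$, so the quantum ground states contain skyrmions. For $\gamma\le1/2$ and $q\ge1$, Eq.~\eqref{lower} gives
\begin{equation}
\Lambda_q+2a\ge4\pi+(q-1)\varepsilon_{\rm sk}=q\,\varepsilon_{\rm sk}+8\pi\gamma .
\label{margin}
\end{equation}
Thus $q$ separated skyrmions lie at least $8\pi D^2/B$ below their threshold, up to the cutoff error.

\section{Dynamics of quantum skyrmions}
\label{dyn}

We return to an arbitrary field profile $b$ and define the skyrmion number observable. Given $q$ and $E<\Lambda_q$, choose $E_1$ with $\max(E,\inf\En)<E_1<\Lambda_q$. By Lemma~\ref{l4} and Eq.~\eqref{poinc}, we can fix $m$ and $\rho>0$ such that $M(K_q)$ and $M(K\setminus K_q)$ are at least $7\rho$ apart. Let
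\begin{equation}
\Pi_q=\mathbf 1\big(\operatorname{dist}(M,M(K_q))\le3\rho\big),\qquad\Pi_q(t)=e^{iHt}\Pi_qe^{-iHt}.
\end{equation}
In words, we report the skyrmion number $q$ when the measured data match a low-energy texture with that number. If $E_1$ lies below several thresholds, one choice of $m$ and $\rho$ serves all of them, since $N$ takes finitely many values on $K$. The projectors $\Pi_q$ are then mutually orthogonal.

\begin{theorem}
\label{t1}
Let $E<\Lambda_q$.

(a) There is $c>0$ such that, for all large $L$,
\begin{equation}
\|[H,\Pi_q]P_E\|\le e^{-cL^2}.
\label{main}
\end{equation}
Consequently, for every normalized state $\psi$ and every time $t$,
\begin{equation}
\|(\Pi_q(t)-\Pi_q)\psi\|\le|t|\,e^{-cL^2}+\|(1-P_E)\psi\| .
\label{life}
\end{equation}

(b) Suppose that states $\psi_L$ satisfy $\limsup\av H\le E$ and that their spin expectation values approach a texture $n$, in the sense that $\av{S(\Phi)}\to(\Phi,n)$ for all $\Phi$. Then $\av{\Pi_q}\to1$ if $N(n)=q$, and $\av{\Pi_q}\to0$ otherwise.
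\end{theorem}

\begin{proof}
(a) Let $f$ be any function with $|f|\le1$ that is constant on the closed $3\rho$-neighborhood of $M(K_q)$ and on that of $M(K\setminus K_q)$. The function defining $\Pi_q$ is an example. If $d(M(\eta))<2\rho$, then by Eq.~\eqref{steps} $H$ connects $|\eta\rangle$ only to outcomes in the same neighborhood, so $[H,f(M)]|\eta\rangle=0$. Hence
\begin{equation}
[H,f(M)]P_E=[H,f(M)]\,\mathbf 1(d\ge2\rho)\,P_E .
\end{equation}
Lemma~\ref{l3} and $\|H\|\le CL^2$ give Eq.~\eqref{main}. Since $P_E$ commutes with $H$, the time derivative of $\Pi_q(t)P_E$ has norm at most $e^{-cL^2}$. Together with $\|\Pi_q(t)-\Pi_q\|\le1$, this gives Eq.~\eqref{life}.

(b) Any measure $\mu$ from Lemma~\ref{l1} has mean $n$ and is carried by fields of unit length. Therefore $\int\|n'-n\|_2^2\,d\mu(n')=2-2(n,n)=0$, so $\mu$ is concentrated at $n$ and $\En(n)\le E$. Thus $M\to M(n)$ in probability. The point $M(n)$ lies in $M(K_q)$ if $N(n)=q$ and in $M(K\setminus K_q)$ otherwise.
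\end{proof}

Part (b) shows that $\Pi_q$ measures the usual skyrmion number whenever the spin expectation values form a texture. Part (a) continues to hold long after they have ceased to do so. Since the skyrmion radius is proportional to $L$, the lifetime is at least exponential in the skyrmion area.

We now apply this to the quench protocol of Ref.~\cite{joshi}. Let $H=H_0+V$, with $V=\sum_iB_i^g\sigma_i^z$ and $B_i^g=b^g(x_i)/L^2$. The strength of the quench is
\begin{equation}
\beta=\int|b^g|=\lim_{L\to\infty}\sum_i|B_i^g| .
\end{equation}

\begin{corollary}
Each of the following statements holds for all $|t|\le e^{cL^2}$.

(i) Let $\beta<2\pi J$, and let $\psi$ be any ground state of $H_0$. Then the probability $\av{\Pi_q(t)}$ of every skyrmion number $q$ stays within $C/L$ of its initial value, and these probabilities sum to $1-O(L^{-2})$. On the line $B=4(J-A)$, with $1/2<\gamma\le1$ and small $\lambda$, the skyrmion number is at least one with probability tending to one.

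(ii) On that line let $\gamma\le1/2$, $q\ge1$ and $\beta<4\pi D^2/B$. Start from $|n_q\rangle$ with $\lambda/r_0$ small enough. Then the skyrmion number equals $q$ with probability $1-O(L^{-2})$.
\end{corollary}

\begin{proof}
Since $|\En-\En_0|\le\beta$, the quench shifts each threshold by at most $\beta$.

(i) Choose $E$ and $E_1$ with $\varepsilon_*+\beta<E<E_1<\varepsilon_*-\beta+4\pi$. Then $E_1<\Lambda_q$ for all $q$. The exchange part of $[H_0,V]$ has norm at most $C\sum_{\av{ij}}|B_i^g-B_j^g|=O(1/L)$, and the DMI part is also $O(1/L)$. Hence
\begin{equation}
\|e^{isH}\psi-e^{is(V+E_{\rm GS})}\psi\|\le\tfrac12s^2\|[H_0,V]\|\le Cs^2/L .
\end{equation}
Take a smooth compactly supported function $F$ that equals one near $[\varepsilon_*-\beta,\varepsilon_*+\beta]$ and vanishes above $E$. Then $F(V+E_{\rm GS})=1$ for large $L$, and Fourier transformation gives $\|F(H)\psi-\psi\|\le C/L$. Thus $\|(1-P_E)\psi\|\le C/L$. Equation~\eqref{life}, with $c$ halved, gives the first claim, and Lemma~\ref{l3} gives the sum of the probabilities. The last claim follows because $\mu$ is concentrated on minimizers of $\En_0$, which lie in $K$ and have $N\ge1$.

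(ii) Equations~\eqref{trial} and~\eqref{margin} give $\En(n_q)<\Lambda_q$. Choose $E$ in between, and use Lemma~\ref{l2} and Eq.~\eqref{life}. Initially $\av{\Pi_q}=1-O(L^{-2})$ by Chebyshev's inequality, because each $M_\alpha$ has variance $O(L^{-2})$ in a product state.
\end{proof}

The corollary places no restriction on the motion of the skyrmions. A collision alone therefore cannot destroy a large quantum skyrmion on these time scales: the threshold energy must be available as well. The gradient of Ref.~\cite{joshi} has $\sum_i|B_i^g|=36J$, far above $2\pi J$. That simulation uses $D=J$ and lies outside our asymptotic regime, so this comparison is only a consistency check.

Finally, we show that $\Lambda_q$ is the exact threshold. The proof of Theorem~\ref{t1}(a) also covers smooth functions $f(M)$ that equal one on $M(K_q)$ and zero on the rest of $M(K)$, provided they are constant on the two neighborhoods. Above $\Lambda_q$ no such observable is protected, however fine the resolution.

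\begin{theorem}
\label{t2}
Let $E>\Lambda_q$. There are smooth textures $n,n'$ with energies below $E$, exactly one of which has skyrmion number $q$, with the following property. For every $m$ and every smooth real $f$ with $f(M(n))\ne f(M(n'))$,
\begin{equation}
\liminf_{L\to\infty}L^2\,\|[H,f(M)]P_E\|>0 .
\end{equation}
\end{theorem}

\begin{proof}
Choose a smooth $n$, constant on a disc, with $|N(n)-q|\le1$ and $\En(n)+4\pi<E$. In Eq.~\eqref{insert}, choose the sign so that exactly one of $N(n)$ and $N(n^s)$ equals $q$. Choose $\delta$ and $s_0$ so that $\En(n^s)<E$ for $0<s\le s_0$, and put $n'=n^{s_0}$.

The path $M(n^s)$ is continuously differentiable for $s>0$ and tends to $M(n)$ as $s\to0$. Since $f$ differs at its two ends, $\partial_\alpha f(M(n^s))\ne0$ for some $s$ and $\alpha$. A small perturbation of $n^s$ gives a smooth $\tilde n$ that still has energy below $E$ and $\partial_\alpha f(M(\tilde n))\ne0$, and that is not parallel to $e_\alpha$ at some point where $\nabla\varphi_\alpha\ne0$. Put
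\begin{equation}
\Phi=\sum_{\alpha'}\partial_{\alpha'}f(M(\tilde n))\,\varphi_{\alpha'}e_{\alpha'} .
\end{equation}
Let $\tilde n_\theta(x)$ be $\tilde n(x)$ rotated about $\Phi(x)$ by the angle $\theta|\Phi(x)|$. This rotation leaves $M(\tilde n)$ unchanged, while $\|\nabla\tilde n_\theta\|_2\ge c\theta-C$. So $\En(\tilde n_\theta)\to\infty$, and there is a $\theta$ with $\En(\tilde n_\theta)<E$ and $\partial_\theta\En(\tilde n_\theta)\ne0$. Let $\psi=|\tilde n_\theta\rangle$ for this $\theta$.

The rotation is implemented by $\exp[-i\theta L^2S(\Phi)/2]$. Hence $\frac i2L^2\av{[S(\Phi),H]}$ is the $\theta$ derivative of the product state energy. This is a Riemann sum that converges to $\partial_\theta\En\neq0$, so $|\av{[H,S(\Phi)]}|\ge cL^{-2}$.

Taylor's formula gives $f(M)=\text{const}+S(\Phi)+R$ with $|R|\le C|M-M(\tilde n)|^2$. In $\psi$, each $M_\alpha$ is a sum of $O(L^2)$ independent terms of size $L^{-2}$, with mean $M_\alpha(\tilde n)+O(1/L)$. Its fourth moment about $M_\alpha(\tilde n)$ is therefore $O(L^{-4})$, and $\|R\psi\|=O(L^{-2})$. By Lemma~\ref{l2}, $\av{[H,R]}=O(L^{-3})$. It follows that $|\av{[H,f(M)]}|\ge cL^{-2}$.

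Lastly, Eq.~\eqref{steps} gives $\|[H,f(M)]\|=O(1/L)$, and Lemma~\ref{l2} gives $\|(1-P_E)\psi\|=O(1/L)$. Splitting $\psi$ with $P_E$, we obtain
\begin{equation}
|\av{[H,f(M)]}|\le3\|[H,f(M)]P_E\|+O(L^{-3}),
\end{equation}
which proves the claim.
\end{proof}

\section{Summary}
\label{sum}

We have proved topological protection for large skyrmions of the spin-$1/2$ Heisenberg model with DMI in an inhomogeneous field. Below $\Lambda_q$, the skyrmion number $q$ changes at a rate of at most $e^{-cL^2}$ in every state. Above $\Lambda_q$, the maximal rate is at least of order $L^{-2}$, the natural frequency scale of the texture. For the field gradient quench, this gives an explicit condition under which skyrmions survive all collisions for exponentially long times.

The results have three limits. They are asymptotic in $L$, and neither $c$ nor the required $L$ is explicit; both may depend on the ratio of lattice size to skyrmion radius. The observable is coarse grained and does not register defects on the lattice scale. Theorem~\ref{t2} bounds a maximal rate and does not assert that every collision above the threshold ends in a decay. The optimal value of $c$, a bound uniform in the sample size, and the Hall trajectory at long times are not determined here.

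\appendix
\section{Proofs of Lemmas~\ref{l1} and~\ref{l2}}
\label{A}

\emph{Singlet amplitudes.} For a normalized state $\psi$ put $w_{ij}=\frac12\|(1-T_{ij})\psi\|$ and $w_{ii}=0$. The exchange energy is $X=4\sum_{\av{ij}}w_{ij}^2$. For any operator $O$,
\begin{equation}
|\av O-\av{T_{ij}OT_{ij}}|\le4\|O\|\,w_{ij}.
\label{swap}
\end{equation}
The vector product $\bs_i\times\bs_j$ is odd under $T_{ij}$. By Eq.~\eqref{swap} and the Cauchy-Schwarz inequality, the modulus of the DMI energy is at most $CL^{-1}\sum_{\av{ij}} w_{ij}\le C\sqrt X$. The anisotropy and field terms are bounded. Hence $\av H\ge X-C\sqrt X-C$, and so
\begin{equation}
1+\sqrt X\le\av H+C_0
\label{coerc}
\end{equation}
for some constant $C_0$. In the setting of Lemma~\ref{l1}, $X$ is therefore bounded.

Let $\psi_{abc}$ be the components of $\psi$ on three sites $i,j,k$. Three two-valued indices cannot be antisymmetrized, so
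\begin{equation}
\sum_{a,b}\epsilon_{ab}(\psi_{abc}+\psi_{cab}+\psi_{bca})=0 .
\end{equation}
As vectors in $c$ and the remaining spins, the three terms have norms $\sqrt2w_{ij}$, $\sqrt2w_{jk}$ and $\sqrt2w_{ki}$. Thus $w_{ik}\le w_{ij}+w_{jk}$. Sharp path bounds of this kind are known for the interchange process \cite{clr}. By Minkowski's inequality, the function
\begin{equation}
G(\ell)=\Big(L^{-2}\sum_iw_{i,i+\ell}^2\Big)^{1/2}
\end{equation}
is subadditive. We have $X=X_1+X_2$ with $X_\nu=4L^2G(e_\nu)^2$, so $G(\ell)\le C|\ell|/L$. Pass to a subsequence along which $X_1$ and $X_2$ converge.

\emph{The measure.} Measure each spin with the operator-valued density $(1+\omega\cdot\bs)/4\pi$ on the unit sphere, and put $\xi_i=3\omega_i$, the standard coherent state symbol of $\bs_i$ \cite{lieb}. Products of components of the $\xi_i$ on distinct sites have the same mean as the corresponding products of Pauli operators. Regard $\xi$ as a piecewise constant field on $\T$. It lies in the set $\{|\xi|\le3\}$, which is compact and metrizable in the weak topology of $L^2$. Its law therefore converges along a subsequence to a measure $\mu$. Terms with coinciding sites contribute $O(L^{-2})$ to the moments, which proves Eq.~\eqref{mom}.

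Since $\|S(\Phi)\|\le\int|\Phi|+o(1)$, high even moments give $|(\Phi,n)|\le\int|\Phi|$ almost surely. Applying this to a countable dense set of $\Phi$ gives $|n|\le1$.

\emph{Correlations.} For $\ell\ne0$, define the matrix $\Gamma_L(\ell)=L^{-2}\sum_i\av{\bs_i\otimes\bs_{i+\ell}}$. By Eq.~\eqref{swap}, its entries at $\ell$ and $\ell'$ differ by at most $4G(\ell-\ell')$. So $\Gamma_L$ is uniformly Lipschitz in $r=\ell/L$. By Eq.~\eqref{mom} with plane waves, its Fourier coefficients converge to those of the continuous function
\begin{equation}
\Gamma(r)=\int d\mu\int n(x)\otimes n(x+r)\,dx .
\end{equation}
By the Arzel\`a-Ascoli theorem, the convergence is uniform. In particular $\operatorname{tr}\Gamma(0)=\lim[1-4G(e_1)^2]=1$, so $|n|=1$ almost surely. The anisotropy energy $a\sum_\nu\Gamma_L^{zz}(e_\nu)$ converges to $2a\,\Gamma^{zz}(0)$. The field energy converges by Eq.~\eqref{mom}.

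\emph{Exchange.} Subadditivity gives
\begin{equation}
1-\operatorname{tr}\Gamma_L(ke_\nu)=4G(ke_\nu)^2\le(k/L)^2X_\nu .
\end{equation}
Letting $k/L\to h$, we find
\begin{equation}
\frac1{2h^2}\int\|n(\cdot+he_\nu)-n\|_2^2\,d\mu\le\lim X_\nu .
\end{equation}
By Fatou's lemma as $h\to0$, $n\in H^1$ almost surely and $\frac12\int\|\nabla n\|_2^2\,d\mu\le\lim X$.

\emph{DMI.} For three distinct sites let
\begin{equation}
Z=\bs_i\times\bs_j+\bs_j\times\bs_k+\bs_k\times\bs_i .
\end{equation}
Its components are Hermitian and odd under every transposition of the three sites. They map totally symmetric states to totally antisymmetric ones, that is, to zero. The totally symmetric states form the kernel of $2-T_{ij}-T_{jk}$. Therefore $|\av Z|\le C(w_{ij}^2+w_{jk}^2)$.

Let $\chi_L(\ell)=L^{-2}\sum_i\av{\bs_i\times\bs_{i+\ell}}$. Averaging the last bound over the triples $(i,i+\ell,i+2\ell)$ gives $|\chi_L(2\ell)-2\chi_L(\ell)|\le CG(\ell)^2$. We iterate this from $\ell=e_\nu$ to $\ell=2^ke_\nu$. With $h=2^k/L<1/2$,
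\begin{equation}
|L\chi_L(e_\nu)-h^{-1}\chi_L(2^ke_\nu)|\le CL\sum_{p<k}2^{-p}\,4^pG(e_\nu)^2\le Ch .
\end{equation}
Choose $k$ so that $h\in[h_0,2h_0)$. Let $L\to\infty$, using the uniform convergence of $\Gamma_L$, and then let $h_0\to0$. Dominated convergence, with the bound $\|\partial_\nu n\|_2$, gives
\begin{equation}
L\chi_L(e_\nu)\to\int d\mu\int n\times\partial_\nu n .
\end{equation}
So the DMI energy $-\kappa\sum_\nu v_\nu\cdot L\chi_L(e_\nu)$ converges to $-\kappa\int I\,d\mu$. Adding the four energies gives $\int\En\,d\mu\le E$, which proves Lemma~\ref{l1}.

\emph{Product states.} In the state $|n\rangle$, $\av H$ is a Riemann sum for $\En(n)$. The vector $(H-\av H)|n\rangle$ is a sum of $3L^2$ orthogonal states, in which one spin or the two spins of one bond are reversed. Put $n_i=n(x_i)$ and $z_i=\langle-n_i|\bs|n_i\rangle$, so that $z_i\cdot n_i=z_i\cdot z_i=0$. The anisotropy and field terms contribute $O(L^{-2})$ to each amplitude. The remaining one-spin amplitude is
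\begin{equation}
-z_i\cdot\sum_{j\sim i}(n_j-n_i)-\frac\kappa L\sum_\nu v_\nu\cdot\big[z_i\times(n_{i+e_\nu}-n_{i-e_\nu})\big]=O(L^{-2}).
\end{equation}
On a given bond, choose the phases so that $z_j-z_i=O(1/L)$. The remaining two-spin amplitude is
\begin{equation}
\tfrac12(z_i-z_j)\cdot(z_i-z_j)-\frac\kappa Lv_\nu\cdot\big[z_i\times(z_j-z_i)\big]=O(L^{-2}).
\end{equation}
The variance of $H$ is thus $O(L^{-2})$, and Chebyshev's inequality completes the proof of Lemma~\ref{l2}.

\section{Proof of Lemma~\ref{l3}}
\label{B}

We use exponential weights in the manner of Combes and Thomas and of Agmon \cite{ct,agmon}. Let $\Pi=\mathbf 1(d\ge\rho)$ and $\Delta=(E_1-E)/3$.

\emph{The barrier.} For large $L$,
\begin{equation}
\Pi H\Pi\ge(E+2\Delta)\Pi .
\label{barrier}
\end{equation}
Otherwise there would be a sequence of states in the range of $\Pi$ with $\av H\le E+2\Delta$. By Lemma~\ref{l1}, its measure $\mu$ would be concentrated on the closed set $\{d(M(n))\ge\rho\}$, where $\En>E_1$. This contradicts $\int\En\,d\mu\le E+2\Delta<E_1$.

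\emph{The weight.} Let $W=\zeta L^2d(M)$ with $0<\zeta\le1$. For a Hermitian operator $O$, put $\tilde O=\frac12(e^WOe^{-W}+e^{-W}Oe^W)-O$. In the measurement basis,
\begin{equation}
\tilde O_{\eta\eta'}=O_{\eta\eta'}\,[\cosh(W_\eta-W_{\eta'})-1].
\end{equation}
Only bonds within a strip matter. The function $d$ is $1$-Lipschitz, so by Eq.~\eqref{steps} a two-spin operator changes $W$ by at most $C\zeta$, and $T_{ij}$ changes it by at most $C\zeta/L$. Two-spin operators have at most four nonzero entries in each row and column. Hence $\|\tilde O\|\le C\zeta^2\|O\|$ for such operators, and $\|\tilde T_{ij}\|\le C\zeta^2/L^2$. The exchange, anisotropy and field terms therefore contribute at most $C\zeta^2$ in total to $\|\tilde H\|$.

For the DMI take $O=v_\nu\cdot(\bs_i\times\bs_j)$, so that $T_{ij}OT_{ij}=-O$. Exchanging the two spins in both $\eta$ and $\eta'$ changes $\cosh(W_\eta-W_{\eta'})$ by at most $C\zeta^2/L$. Thus $\|\tilde O+T_{ij}\tilde OT_{ij}\|\le C\zeta^2/L$, and Eq.~\eqref{swap} gives
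\begin{equation}
|\av{\tilde O}|\le C\zeta^2(w_{ij}+1/L).
\end{equation}
Multiplying by $|\kappa|/L$ and summing over bonds gives at most $C\zeta^2(1+\sqrt X)$. With Eq.~\eqref{coerc}, we obtain the operator inequality
\begin{equation}
\tilde H\ge-C\zeta^2(H+C_0).
\end{equation}
By Eq.~\eqref{barrier}, we can now fix $\zeta$, independent of $L$, so small that $\hat H=\Pi e^WHe^{-W}\Pi$ has Hermitian part at least $E+\Delta$ on the range of $\Pi$. On that range, $\|e^{-s\hat H}\|\le e^{-s(E+\Delta)}$ for $s\ge0$.

\emph{Conclusion.} Let $Y=e^W\Pi P_E$ and $R=e^W\Pi H(1-\Pi)P_E$. Then $YH-\hat HY=R$, so the derivative of $e^{-s\hat H}Ye^{sH}$ with respect to $s$ is $e^{-s\hat H}Re^{sH}$. Since $\|P_Ee^{sH}\|\le e^{sE}$, integration gives
\begin{equation}
Y=-\int_0^\infty e^{-s\hat H}R\,e^{sH}\,ds,\qquad\|Y\|\le\|R\|/\Delta .
\end{equation}
By Eq.~\eqref{steps}, the range of $\Pi H(1-\Pi)$ involves only outcomes with $d\le\rho+CL^{-2}$. Hence $\|R\|\le CL^2e^{\zeta\rho L^2}$, and
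\begin{equation}
\|\mathbf 1(d\ge2\rho)P_E\|\le e^{-2\zeta\rho L^2}\|Y\|\le CL^2e^{-\zeta\rho L^2}.
\end{equation}
This proves Lemma~\ref{l3} with any $c<\zeta\rho$.

\end{document}
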